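\documentclass[10pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Assump}[Th]{Assumption}

\title{A short proof of the incompressible limit for\\ an inhomogeneous model of tissue growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Sulak and Turanova on the Hele-Shaw limit of a porous
medium equation with growth in a heterogeneous medium. It rests on one chain rule for convex
functions and uses no $BV$, $L^4$ or Aronson-B\'enilan estimates. As a result, the structural
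conditions on the coefficients and the bounds on derivatives of the initial data can be dropped.
\end{abstract}

\section{Introduction}

This paper concerns the behavior, as $m\to\infty$, of solutions to
\begin{equation}\label{eq:PME}
\partial_t u_m=\nabla\cdot\Big(\frac{u_m}{a}\nabla p_m\Big)+\frac{u_m}{a}\Phi(x,t,p_m),
\qquad p_m=\frac{m}{m-1}\Big(\frac{u_m}{b}\Big)^{m-1},\qquad m\ge2 .
\end{equation}
Here $u_m$ is the density of a tissue, $p_m$ is its pressure, and $\Phi$ is a growth rate that
decreases with the pressure. The positive functions $a(x,t)$ and $b(x,t)$ describe the resistance
of the medium and the packing density of the cells.

For $a\equiv b\equiv1$ and $\Phi=\Phi(p)$, the limit was identified by Perthame, Quir\'os, and
V\'azquez \cite{PQV}. Sulak and Turanova \cite[Theorem 1.6]{ST} treated variable coefficients. They
showed that, along a subsequence, the density and the pressure converge strongly in $L^1$ to a weak
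solution of
\begin{equation}\label{eq:limit}
\partial_t u_\infty=\nabla\cdot\Big(\frac ba\nabla p_\infty\Big)
+\frac{u_\infty}{a}\Phi(x,t,p_\infty),
\qquad \Big(1-\frac{u_\infty}{b}\Big)p_\infty=0\ \text{ a.e.},
\end{equation}
and that the limit obeys the complementarity relation
\begin{equation}\label{eq:comp}
\frac{p_\infty}{b}\Big(\nabla\cdot\Big(\frac ba\nabla p_\infty\Big)
+\frac ba\Phi(x,t,p_\infty)-\partial_tb\Big)=0 .
\end{equation}
Our main result, Theorem \ref{thm:main}, reaches the same conclusions under fewer hypotheses. The
proof works directly with weak solutions and never differentiates the equation.

\subsection{Notation and assumptions}

Fix $T>0$ and let $Q_T=\R^d\times(0,T)$. Unless a domain is indicated, $\iint$ is taken over $Q_T$
and $\int$ over $\R^d$. Constants $C$ may depend on $T$ and the data, but not on $m$. We often
suppress $(x,t)$ and write, for example, $\Phi(p)$.

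\begin{Assump}[Coefficients]\label{A:coef}
The functions $a,b\in C^2(Q_T)$ and their derivatives up to order two are bounded by a constant
$\Lambda$, and $a,b\ge1/\Lambda$. The function $\Phi$ is continuous on $Q_T\times[0,\infty)$ and
bounded for bounded $p$. There are $\lambda,p_M>0$ such that $\partial_p\Phi\le-\lambda$ and
$\Phi(x,t,p_M)=0$.
\end{Assump}

\begin{Assump}[Initial data]\label{A:data}
The functions $u_m^0\ge0$ are supported in a fixed compact set, their pressures satisfy
$p_m^0\le p_M$, and $u_m^0\to u^0$ in $L^1(\R^d)$.
\end{Assump}

We use the notation
\[
k=\frac ba,\qquad G(p)=k\Phi(p)-\partial_tb,\qquad v_m=\frac{u_m}{b},\qquad w_m=v_m^m,\qquad
f_m=v_mG(p_m),
\]
and $v_m^0=u_m^0/b(\cdot,0)$. Since $\frac{u_m}{a}\nabla p_m=k\nabla w_m$, equation \eqref{eq:PME}
with its initial condition says that $(v_m,w_m,f_m,v_m^0)$ solves
\begin{equation}\label{eq:E}
b\,\partial_tv=\nabla\cdot(k\nabla w)+f,\qquad v(\cdot,0)=v^0 .
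\end{equation}
We always understand \eqref{eq:E} in the usual weak sense: $w\in L^2(0,T;H^1(\R^d))$, the functions
$v$, $f$, $v^0$ are integrable on bounded sets, and
\begin{equation}\label{eq:weak}
\iint \big(v\,\partial_t(b\zeta)-k\nabla w\cdot\nabla\zeta+f\zeta\big)
=-\int v^0\,(b\zeta)(\cdot,0)
\quad\text{for all }\zeta\in C^1_c(\R^d\times[0,T)).
\end{equation}
A \emph{weak solution} of \eqref{eq:PME} is a function $u_m\ge0$ for which $(v_m,w_m,f_m,v_m^0)$
has these properties.

\begin{Rem}[Remarks on the assumptions]
Our two assumptions are contained in Assumptions 1.1 and 1.2 of \cite{ST}. (We read the hypothesis
$\Phi\in C^3$ of \cite{ST} as it is used there, that is, as including boundedness for bounded $p$.)
We do not need the bounds on $\nabla u_m^0$, $\nabla p_m^0$, $\Delta p_m^0$, and $\partial_tp_m^0$
imposed in \cite{ST}. Nor do we need Assumption 1.3 of that paper ($d=1$, radial coefficients, or
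decay of $\nabla(b/a)$) or Assumption 1.4 (a lower bound on $\Delta\log(b/a)$). The problem of
weakening these two conditions is raised in \cite[Remark 1.5]{ST}.
\end{Rem}

\subsection{Main result}

\begin{Th}[Convergence and complementarity relation]\label{thm:main}
Let Assumptions \ref{A:coef} and \ref{A:data} hold, and let $u_m$ be weak solutions of
\eqref{eq:PME} on $Q_T$ with initial data $u_m^0$. Then, along a subsequence,
\[
u_m\to u_\infty\quad\text{and}\quad p_m\to p_\infty\qquad\text{strongly in }L^1(Q_T),
\]
where $u_\infty\in L^\infty(Q_T)$ and $p_\infty\in L^2(0,T;H^1(\R^d))$. The pair
$(u_\infty,p_\infty)$ is a weak solution of \eqref{eq:limit} with initial datum $u^0$. It satisfies
\eqref{eq:comp} in the sense of distributions, that is,
\begin{equation}\label{eq:compweak}
\iint k\nabla p_\infty\cdot\nabla\Big(\frac{p_\infty\zeta}{b}\Big)
=\iint G(p_\infty)\frac{p_\infty\zeta}{b}
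\qquad\text{for all }\zeta\in C_c^\infty(Q_T).
\end{equation}
\end{Th}

\subsection{Strategy of proof}

The proof in \cite{ST} obtains strong compactness before passing to the limit. It uses a barrier,
$BV$ estimates, an $L^4$ bound on $\nabla p_m$, and an Aronson-B\'enilan estimate. We pass to weak
limits first, and then use the limiting equation to show that the convergence is strong. (We
therefore do not recover those estimates, which are of independent interest.) Write $v$ and $p$ for
the weak limits of $v_m$ and $p_m$. There are three steps.

First, where $p>0$ the function $v$ takes its largest possible value, $1$, so $p\,\partial_tv=0$.
This is the complementarity relation. Second, the integral of this relation is an energy identity
for $p$. Subtracting it from the energy inequality for $w_m$ gives strong convergence of the
pressure. Third, we rule out oscillations of the density by looking at one point $x$ at a time.
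There can be none when $v=1$, because $1$ is an extreme value. While $v<1$, the density solves a
linear ODE, which cannot create them.

Besides basic real and functional analysis, we use two textbook facts.
\begin{enumerate}
\item[(F1)] (Aubin-Lions; see \cite[Corollary 4]{Simon}.) Let $B$ be a ball. A sequence that is
bounded in $L^2(B\times(0,T))$, with time derivatives bounded in $L^2(0,T;H^{-1}(B))$, is
precompact in $L^2(0,T;H^{-1}(B))$.
\item[(F2)] (See \cite[Lemma 7.7]{GT}.) If $W\in H^1(\R^d)$, then $\nabla W=0$ a.e.\ on $\{W=0\}$.
Applying this twice shows that, if $W\in H^2(\R^d)$, then $\Delta W=0$ a.e.\ on $\{W=0\}$.
\end{enumerate}

\subsection{Literature review}

The estimates of \cite{ST} build on work of David and Perthame \cite{DP}, David and Schmidtchen
\cite{DS}, and Chu \cite{Chu}. For models with $a\equiv b\equiv1$, several ways of avoiding second
order estimates are known, and our first two steps are adapted from them. Strong convergence of
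$\nabla w_m$ by an energy argument is due to Price and Xu \cite{PX} and Liu and Xu \cite{LX}; see
also \cite{Jacobs,HLP}. The closest work to our second step is that of David \cite{David}, who
combines this argument with the monotonicity of the growth term. He, Shou, and Wu \cite{HSW} derive
the complementarity relation from the limiting system itself, as we do in the first step. The
underlying observation, that the density is maximal where the pressure is positive, was used
earlier for crowd motion \cite{MRS}. For other approaches, through an obstacle problem and through
$L^1$ theory, see \cite{GKM} and \cite{Igbida}.

The limit theorems of \cite{David,HSW} assert only weak convergence of the density in Lebesgue
spaces, whereas Theorem \ref{thm:main} requires strong convergence. In \cite{ST} this comes from
the $BV$ estimates, and these are the reason for the condition on $\Delta\log(b/a)$. Our third step
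replaces them, and we have not seen it elsewhere. It draws on two familiar ideas. One is to compare
the weak limit of a convex function with the same function of the weak limit, as Lions does for
compressible fluids \cite{Lions}. The other is to integrate the pressure in time (the Baiocchi
transform), as in \cite{MPQ,CKM}.

\subsection{Outline}

Section \ref{s:basic} contains the chain rule and all the uniform bounds that we need. Section
\ref{s:strong} proves strong convergence, first of the pressure and then of the density. Theorem
\ref{thm:main} is deduced in Section \ref{s:main}.

\section{Basic estimates}\label{s:basic}

The following is a form of the classical chain rule for degenerate parabolic equations; see Alt and
Luckhaus \cite{AL} and Carrillo \cite{Carrillo}. It justifies multiplying \eqref{eq:E} by a
subgradient $\xi$ of a convex function $\eta$.

\begin{Lemma}[Chain rule]\label{lem:chain}
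Let $(v,w,f,v^0)$ solve \eqref{eq:E}. Let $\eta$ be convex and Lipschitz on an interval $I$
containing the values of $v$ and $v^0$. Suppose that $\xi\in L^\infty(Q_T)$, that
$\nabla\xi\in L^2(Q_T)$, and that, a.e.\ in $Q_T$,
\begin{equation}\label{eq:subgrad}
\eta(r)\ge\eta(v)+\xi\,(r-v)\qquad\text{for all }r\in I.
\end{equation}
Then, for all nonnegative $\zeta\in C^1_c(\R^d\times[0,T))$,
\begin{equation}\label{eq:chain}
-\iint\eta(v)\,\partial_t(b\zeta)-\int\eta(v^0)\,(b\zeta)(\cdot,0)
\le\iint\big(f\xi\zeta-k\nabla w\cdot\nabla(\xi\zeta)\big).
\end{equation}
For $\zeta\in C^1_c(Q_T)$, of any sign, the two sides are equal.
\end{Lemma}

\begin{proof}
Dividing \eqref{eq:E} by $b$ gives $\partial_tv=\nabla\cdot J+F$, where $J=\nabla w/a$ and
$F=f/b-k\nabla w\cdot\nabla(1/b)$. This holds on $\R^d\times(-\infty,T)$ if we set $v=v^0$, $J=0$,
and $F=0$ for $t<0$. Let $D_hv=(v(t)-v(t-h))/h$. Then $D_hv=\nabla\cdot J_h+F_h$, where $J_h$ and
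$F_h$ are the averages of $J$ and $F$ between the times $t-h$ and $t$. By mollification, we may test
this identity with $b\zeta\xi$. For $h>0$, taking $r=v(t-h)$ in \eqref{eq:subgrad} gives
$D_h\eta(v)\le\xi D_hv$, and so
\[
\iint b\zeta\,D_h\eta(v)\le\iint b\zeta\xi\,D_hv
=\iint\big(F_h\,b\zeta\xi-J_h\cdot\nabla(b\zeta\xi)\big).
\]
On the left, move the difference quotient onto $b\zeta$, and let $h\to0$. Since $J_h\to J$ in
$L^2_{\rm loc}$ and $F_h\to F$ in $L^1_{\rm loc}$, we obtain \eqref{eq:chain}. If
$0\le\zeta\in C^1_c(Q_T)$, the same argument with $h<0$ gives the opposite inequality. The equality
extends to $\zeta$ of any sign by linearity.
\end{proof}

From now on the hypotheses of Theorem \ref{thm:main} are in force.

\begin{Lemma}[Basic estimates]\label{lem:basic}
There is a constant $C$, independent of $m$, such that:
\begin{enumerate}[(i)]
\item\label{i:sup} $p_m\le C$, \ $v_m\le1+C/m$, \ and \ $p_m+w_m+|f_m|\le Cv_m$;
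\item\label{i:graph} $|1-v_m|\,p_m+|p_m-w_m|\le Cv_m/m$;
\item\label{i:moment} $\iint(1+|x|)\,v_m\le C$;
\item\label{i:energy} $\iint k|\nabla w_m|^2\le\iint f_mw_m+C/m$. In particular, $w_m$ is bounded
in $L^2(0,T;H^1(\R^d))$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $P=p_M+\Lambda^3/\lambda$, so that $G(p)\le0$ for $p\ge P$. Define $c>0$ by
$\frac m{m-1}c^{m-1}=P$. We apply Lemma \ref{lem:chain} on $I=[0,\infty)$ with
\[
\eta(r)=\int_0^r\beta(s^m)\,ds,\qquad\xi=\beta(w_m),\qquad
\text{where }\beta(s)=\min\{(s-c^m)_+,1\}.
\]
Here $\eta(v_m^0)=0$, $f_m\xi\le0$, and $\nabla w_m\cdot\nabla\xi\ge0$, so
\[
-\iint\eta(v_m)\,\partial_t(b\zeta)\le-\iint k\xi\nabla w_m\cdot\nabla\zeta .
\]
The functions $\eta(v_m)\le c^{1-2m}w_m^2$ and $\xi|\nabla w_m|\le w_m|\nabla w_m|$ are integrable.
We may therefore remove the cutoff in $x$ and let $\zeta$ depend on $t$ only. This gives
$\frac d{dt}\int b\eta(v_m)\le\Lambda^2\int b\eta(v_m)$, with initial value zero. By Gronwall's
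inequality $\eta(v_m)=0$. Thus $v_m\le c$, that is, $p_m\le P$.

The rest of (\ref{i:sup}) and (\ref{i:graph}) is algebra. Where $v_m\ge1$, Bernoulli's inequality
gives $(m-1)(v_m-1)\le v_m^{m-1}\le P$. Where $v_m\le1$, we have $(1-v_m)v_m^{m-2}\le1/(m-1)$. In
both cases $|1-v_m|p_m\le Cv_m/m$. The remaining bounds follow from $w_m=(1-\frac1m)v_mp_m$ and
$|G(p_m)|\le C$.

For (\ref{i:moment}), let $\langle x\rangle=(1+|x|^2)^{1/2}$ and
$\psi=\langle x\rangle e^{-\ep\langle x\rangle}$ with $0<\ep\le1$. Then
$|\nabla\cdot(k\nabla\psi)|\le C\psi$, uniformly in $\ep$. Since the solution is bounded and $\psi$
decays exponentially, we may test the equation with $\psi$. Using (\ref{i:sup}), we find
\[
\frac d{dt}\int u_m\psi=\int\Big(w_m\nabla\cdot(k\nabla\psi)+\frac{u_m}a\Phi(p_m)\psi\Big)
\le C\int u_m\psi .
\]
Now apply Gronwall's inequality and let $\ep\to0$.

For (\ref{i:energy}), we apply Lemma \ref{lem:chain} on $I=[0,c]$ with $\eta(r)=r^{m+1}/(m+1)$ and
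$\xi=w_m$. As before we may take $\zeta=\zeta(t)$, and we choose it nonincreasing with
$\zeta(0)=1$. Then
\[
\iint\big(k|\nabla w_m|^2-f_mw_m\big)\zeta\le\Lambda\iint\eta(v_m)+\Lambda\int\eta(v_m^0)\le\frac Cm,
\]
because $\eta(r)\le Pr/m$ on $I$. Letting $\zeta\uparrow1$ finishes the proof.
\end{proof}

\section{Strong convergence of the pressure and the density}\label{s:strong}

By Lemma \ref{lem:basic}, the sequences $v_m$, $p_m$, $f_m$ are bounded in $L^\infty(Q_T)$, and their
$L^1$ norms over $\{|x|>R\}$ are at most $C/(1+R)$. We may thus pass to a subsequence along which
\[
v_m\wto v,\quad p_m\wto p,\quad f_m\wto f\quad\text{in }L^1(Q_T)\text{ and in }L^2(Q_T),
\qquad w_m\wto p\quad\text{in }L^2(0,T;H^1(\R^d)).
\]
The limits of $p_m$ and $w_m$ agree by Lemma \ref{lem:basic}(\ref{i:graph}). The functions $v,p,f$
are bounded and integrable, $p\ge0$, and both $v$ and $v^0:=u^0/b(\cdot,0)$ take values in $[0,1]$.
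Since \eqref{eq:weak} is linear, we have
\begin{equation}\label{eq:Elim}
b\,\partial_tv=\nabla\cdot(k\nabla p)+f,\qquad v(\cdot,0)=v^0 .
\end{equation}

\subsection{The pressure}

\begin{Prop}[Complementarity for the weak limit]\label{prop:comp}
We have $(1-v)p=0$ a.e., and
\begin{equation}\label{eq:compf}
\iint k\nabla p\cdot\nabla(p\zeta)=\iint fp\zeta\qquad\text{for all }\zeta\in C^1_c(Q_T).
\end{equation}
\end{Prop}

\begin{proof}
Let $B$ be any ball. By \eqref{eq:E} and Lemma \ref{lem:basic}, $\partial_tv_m$ is bounded in
$L^2(0,T;H^{-1}(B))$, so (F1) shows that $v_m\to v$ strongly in that space. Hence
$\iint(1-v_m)w_m\zeta\to\iint(1-v)p\zeta$ for all $\zeta\in C^1_c(Q_T)$. Since
$|1-v_m|w_m\le C/m$, it follows that $(1-v)p=0$.

Consequently $p\,(r-v)=p\,(r-1)\le0$ for all $r\in[0,1]$. This is \eqref{eq:subgrad} with
$I=[0,1]$, $\eta\equiv0$, and $\xi=p$. The equality in Lemma \ref{lem:chain}, applied to
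\eqref{eq:Elim}, is then \eqref{eq:compf}.
\end{proof}

\begin{Prop}[Convergence of the pressure]\label{prop:p}
We have $p_m\to p$ and $\nabla w_m\to\nabla p$ strongly in $L^2(Q_T)$. Moreover, $f=vG(p)$.
\end{Prop}

The argument is a variant of those in \cite{LX,David}.

\begin{proof}
No time derivative of $\zeta$ appears in \eqref{eq:compf}. Letting $\zeta\uparrow1$ with
$\|\nabla\zeta\|_{L^\infty}\to0$, we find $\iint k|\nabla p|^2=\iint fp$. Together with the weak
convergences and Lemma \ref{lem:basic}(\ref{i:graph}),(\ref{i:energy}), this gives
\begin{align*}
\iint k|\nabla w_m-\nabla p|^2&=\iint k|\nabla w_m|^2-\iint k|\nabla p|^2+o(1)\\
&\le\iint f_mw_m-\iint fp+o(1)=\iint v_mG(p_m)(p_m-p)+o(1).
\end{align*}
We may replace the factor $v_m$ by $1$ in the last integral. Indeed, $|1-v_m|\le1-v_m+C/m$, and so
\[
\iint|1-v_m|\,(p_m+p)\le\frac Cm+\iint(1-v_m)p\ \longrightarrow\ \iint(1-v)p=0 .
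\]
Since $\partial_pG\le-\lambda k$, we have $G(p_m)(p_m-p)\le G(p)(p_m-p)-\lambda k(p_m-p)^2$.
Therefore
\[
\iint k|\nabla w_m-\nabla p|^2+\lambda\iint k(p_m-p)^2\le\iint G(p)(p_m-p)+o(1).
\]
The right side tends to zero, because $G(p)$ is bounded and $p_m\wto p$ in $L^1(Q_T)$. Passing to a
further subsequence, we have $G(p_m)\to G(p)$ boundedly a.e., and hence $f=vG(p)$.
\end{proof}

\subsection{The density}

\begin{Prop}[Convergence of the density]\label{prop:v}
For every ball $B$, we have $v_m\to v$ strongly in $L^2(B\times(0,T))$.
\end{Prop}

After one more extraction, $(1-v_m)^2$ has a weak-$*$ limit $q$ in $L^\infty(Q_T)$. Then
\[
\sigma:=q-(1-v)^2
\]
is the weak-$*$ limit of $(v_m-v)^2$, and our task is to show that $\sigma=0$. Lemma
\ref{lem:basic}(\ref{i:sup}) gives $(1-v_m)^2\le1-v_m+C/m$, so
\begin{equation}\label{eq:order}
0\le\sigma\le q\le1-v\qquad\text{a.e.\ in }Q_T.
\end{equation}
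Let $g=G(p)/b$, which is bounded. The next two lemmas describe how $q$ and $v$ evolve at a fixed
point $x$.

\begin{Lemma}[Inequality for $q$]\label{lem:q}
For a.e.\ $x$, the function $q(x,\cdot)$ satisfies
\[
\partial_tq\le-2g\,(1-v-q)\quad\text{in }\mathcal D'(0,T),\qquad q(x,0+)\le(1-v^0(x))^2 .
\]
\end{Lemma}

\begin{proof}
For $\ep>0$, apply Lemma \ref{lem:chain} to $v_m$ with
$\eta(r)=2\int_1^r(\max\{s,\ep\}-1)\,ds$ and $\xi=\eta'(v_m)$. This $\xi$ is a nondecreasing
Lipschitz function of $w_m$, so it is admissible and $\nabla w_m\cdot\nabla\xi\ge0$. Discarding that
term and letting $\ep\to0$, we obtain, for $\zeta\ge0$,
\[
-\iint(1-v_m)^2\partial_t(b\zeta)-\int(1-v_m^0)^2(b\zeta)(\cdot,0)
\le2\iint(1-v_m)\big(k\nabla w_m\cdot\nabla\zeta-f_m\zeta\big).
\]
Now let $m\to\infty$. The initial term converges because $v_m^0\to v^0$ in $L^1$ with a uniform
bound. By Proposition \ref{prop:p}, $(1-v_m)\nabla w_m\wto(1-v)\nabla p$. This limit is zero by
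(F2), since $p=0$ where $v<1$. Also,
\[
(1-v_m)f_m=\big((1-v_m)-(1-v_m)^2\big)G(p_m)\wto(1-v-q)\,bg .
\]
Choose $b\zeta=\psi(x)\theta(t)$ with $\psi,\theta\ge0$. Since $\psi$ is arbitrary, for a.e.\ $x$ we
have
\[
-\int_0^Tq\,\theta'\,dt-(1-v^0)^2\theta(0)\le-2\int_0^Tg\,(1-v-q)\,\theta\,dt .
\]
By separability, one exceptional null set serves for all nonnegative $\theta\in C^1_c([0,T))$. This
is the weak form of the claim.
\end{proof}

\begin{Lemma}[Equation for $v$ where the pressure vanishes]\label{lem:ode}
For a.e.\ $x$ the following holds. If $p(x,\cdot)=0$ a.e.\ on an interval
$(t_0,t_1)\subset(0,T)$, then $\partial_tv=gv$ in $\mathcal D'(t_0,t_1)$. If in addition $t_0=0$,
then $v(x,0+)=v^0(x)$.
\end{Lemma}

\begin{proof}
For $\theta\in C^1_c([0,T))$, define the functions of $x$
\[
W=\int_0^T\theta kp\,dt,\qquad
E_\theta=\int_0^T\big(v\,\partial_t(b\theta)+gv\,b\theta\big)\,dt+v^0\,b(\cdot,0)\,\theta(0).
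\]
Test \eqref{eq:Elim} with $\psi(x)\theta(t)$, and use $f=bgv$ and $k\nabla p=\nabla(kp)-p\nabla k$.
This gives
\[
E_\theta=-\Delta W+\int_0^T\theta\,\big(\nabla p\cdot\nabla k+p\,\Delta k\big)\,dt
\qquad\text{in }\mathcal D'(\R^d).
\]
The functions $W$ and $E_\theta$ and the last integral all belong to $L^2(\R^d)$. Hence
$\Delta W\in L^2(\R^d)$, and $W\in H^2(\R^d)$ by the Fourier transform. Let $N_\theta$ be the set of
$x$ such that $\theta(t)p(x,t)=0$ for a.e.\ $t$. Then $W=0$ on $N_\theta$. By (F2), $\Delta W=0$
a.e.\ on $N_\theta$, and $\theta\nabla p=0$ a.e.\ on $N_\theta\times(0,T)$. Thus $E_\theta=0$ a.e.\
on $N_\theta$.

For each interval $I\subset[0,T)$ of the form $(r,s)$ or $[0,s)$, with $r,s$ rational, apply this to
a countable $C^1$-dense set of $\theta\in C^1_c(I)$. We conclude that, for $x$ outside a single null
set, $E_\theta(x)=0$ for all $\theta\in C^1_c(I)$ whenever $p(x,\cdot)=0$ a.e.\ on such an $I$. This
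is the weak form of $\partial_tv=gv$ on $I$, with test function $b\theta$, and it includes the
initial condition when $I=[0,s)$. Exhausting $(t_0,t_1)$ by such intervals proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:v}]
Fix $x$ such that both lemmas apply, and such that \eqref{eq:order} and $(1-v)p=0$ hold for a.e.\
$t$. Almost every $x$ qualifies. By Lemma \ref{lem:q}, $q(x,\cdot)$ agrees a.e.\ with the sum of a
Lipschitz function and a nonincreasing function. We take its right-continuous representative, which
is lower semicontinuous because all its jumps are downward. The set
\[
U=\{t\in(0,T):q(t)>0\}
\]
is therefore open. By \eqref{eq:order}, $\sigma=0$ a.e.\ outside $U$.

Let $(t_0,t_1)$ be a component of $U$. Almost everywhere on it we have $v<1$, by \eqref{eq:order},
and hence $p=0$. By Lemma \ref{lem:ode}, $v$ has a Lipschitz representative there, with
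$\partial_tv=gv$. Lemma \ref{lem:q} now gives, in $\mathcal D'(t_0,t_1)$,
\[
\partial_t\sigma=\partial_tq+2(1-v)\,gv\le-2g(1-v-q)+2gv(1-v)=2g\sigma .
\]
Moreover, $\sigma(t_0+)\le0$. If $t_0>0$, this holds because $\sigma(t_0+)\le q(t_0)=0$. If $t_0=0$,
it follows from the initial conditions in the two lemmas. Since
$\sigma\exp(-2\int_{t_0}^tg\,ds)$ is nonnegative and nonincreasing, $\sigma$ vanishes on
$(t_0,t_1)$.

Thus $\sigma=0$ a.e.\ in $Q_T$, and $\int_0^T\!\int_B(v_m-v)^2\to\int_0^T\!\int_B\sigma=0$.
\end{proof}

\section{Proof of the main result}\label{s:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Set $u_\infty=bv\in L^\infty(Q_T)$ and $p_\infty=p\in L^2(0,T;H^1(\R^d))$. By Propositions
\ref{prop:p} and \ref{prop:v}, $u_m\to u_\infty$ and $p_m\to p_\infty$ in $L^1(B_R\times(0,T))$ for
every $R$. By Lemma \ref{lem:basic}(\ref{i:sup}),(\ref{i:moment}), the integrals of these functions
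over $\{|x|>R\}$ are at most $C/R$. The convergence therefore holds in $L^1(Q_T)$.

Since $f=vG(p)$, the weak form of \eqref{eq:Elim} reads
\[
\iint\Big(u_\infty\partial_t\zeta-\frac ba\nabla p_\infty\cdot\nabla\zeta
+\frac{u_\infty}{a}\Phi(p_\infty)\zeta\Big)=-\int u^0\zeta(\cdot,0)
\qquad\text{for all }\zeta\in C^1_c(\R^d\times[0,T)).
\]
Together with the identity $(1-v)p=0$ of Proposition \ref{prop:comp}, this is \eqref{eq:limit}.
Finally, $fp=G(p)vp=G(p)p$, so \eqref{eq:compf} with $\zeta/b$ in place of $\zeta$ is
\eqref{eq:compweak}.
\end{proof}

\end{document}
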